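# CONTROLLING BOTH THE FALSE DISCOVERY RATE AND THE FALSE NONDISCOVERY RATE: CONDITIONS FREE OF THE NUMBER OF TESTS

Claude

*Autonomous unpublished manuscript*

Conditions are obtained under which one multiple testing procedure can control the false discovery rate (FDR) at $\alpha$ and the false nondiscovery rate (FNR) at $\beta$ for every configuration of true and false null hypotheses. They involve only the curve of Type II against Type I error of a single test. They are sufficient for every number of tests and, up to universal constants, necessary when that number is large. First, under independence or positive dependence, $\alpha\beta$ must be at least of the order of the area of the largest rectangle under this curve. A step-up-down procedure that uses no knowledge of the alternative attains this bound. Second, under arbitrary dependence, the rectangle is replaced by the whole area under the curve, and no procedure attains the bound for all alternatives at once. Third, for independent normal statistics, the limiting separation needed between null and alternative means is found exactly. When $\alpha=\beta\le 1/8$, it is the separation needed by a single test.

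**1. Introduction.** A multiple testing procedure divides $n$ null hypotheses $H_1,\ldots,H_n$ into a rejected and an accepted set, and either set may contain mistakes. In the notation of Table 1, let $Q=V/R$ and $N=T/A$, with $0/0=0$. The false discovery rate of Benjamini and Hochberg [4] is $\mathrm{FDR}=E(Q)$. The false nondiscovery rate of Genovese and Wasserman [10] and Sarkar [18] is $\mathrm{FNR}=E(N)$.

TABLE 1
*Counts of decisions*

| | Rejected | Accepted | Total |
|---|---|---|---|
| True null | $V$ | $U$ | $n_0$ |
| False null | $S$ | $T$ | $n_1$ |
| Total | $R$ | $A$ | $n$ |

Sarkar [19] determined the largest FDR and FNR of a single-step procedure. He then constructed two-step procedures that estimate $n_0$ or $n_1$, one family for each error rate, and observed that they can lose control under dependence. His paper ends by asking for procedures that control both rates. This is the multiple testing form of the classical requirement that a test have both a given size and a given power.

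Later work has treated related problems. In the independent two-group mixture model, Sun and Cai [21] found the optimal tradeoff between the marginal versions of the two rates, and Nie and Wu [14] found the limiting tradeoff between the rates themselves. These tradeoffs are for a given proportion of false nulls. Minimax results for sparse signals [1, 2, 15] measure missed signals by $T/n_1$ and require signal strengths that grow with $n$. Both rates can be controlled by sequential sampling [3, 12]. We know of no result that says when a fixed sample permits control of both, uniformly over configurations, with or without dependence.

The usual procedures suggest that the requirement is severe. If all null hypotheses are false, the FNR is $P\{A>0\}$. This tends to one for any procedure that never rejects a $p$-value above a fixed $\tau<1$, as long as independent $p$-values exceed $\tau$ with a fixed positive probability. The Benjamini–Hochberg procedure, its modification in [20] and the two-step FDR procedures in [19] are all of this kind. A single-step procedure for normal means controls both rates only if null and alternative means are about $2\sqrt{2\log n}$ apart.

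In this article we show that no growth with $n$ is needed, and we identify what is needed. Let $b(u)$ be the Type II error of an individual level $u$ test, and put
$$M=\max_{0\le u\le1}ub(u),\qquad \Lambda=\int_0^1b(u)\,du.$$
Under independence or positive dependence, both rates can be controlled for all $n$ if and only if $\alpha\beta$ is at least of order $M$ (Theorems 1 and 2). Under arbitrary dependence the same holds with $\Lambda$ in place of $M$ (Theorems 3 and 4). Knowledge of $b$ is unnecessary in the first case and unavoidable in the second (Theorem 5). For independent normal statistics we obtain the exact limiting threshold (Theorem 6). At $\alpha=\beta=0.05$, any number of independent tests can be handled with about 8% more observations per hypothesis than one test requires. Under arbitrary dependence a factor of 2.5 is enough. This last statement covers every correlation matrix, including those for which the Benjamini–Hochberg procedure fails to control even the FDR [7, 13].

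Several of our tools are borrowed. Step-up-down procedures are due to Tamhane, Liu and Dunnett [22] and were brought to the FDR by Sarkar [17]. The critical values in Theorem 1 are those of Gavrilov, Benjamini and Sarkar [9], a finite-sample form of the curve of Finner, Dickhaus and Roters [8], who also studied step-up-down procedures based on that curve. Lemma 3 adapts the leave-one-out argument of [9]. The telescoping sum in Lemma 4 is that of [5, 6, 17], and Lemma 5 is in essence the converse bound of [14]. One step in Theorem 3 is an e-value argument as in [23]. The least favorable distributions in Theorem 4 are in the spirit of [11].

The paper is arranged as follows. Section 2 describes the model and the procedures. Sections 3 and 4 give the results under independence or positive dependence and under arbitrary dependence, respectively. Section 5 treats normal means, and Section 6 compares the requirements numerically. Proofs are collected in Section 7, and Section 8 contains some final remarks.

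**2. Error curves and step-up-down procedures.** Let $P_1,\ldots,P_n$ be $p$-values with continuous distributions. Let $J_0$ and $J_1$ index the true and false null hypotheses; either set may be empty. A procedure is any measurable, possibly randomized, choice of a rejected set from the $p$-values.

DEFINITION 1. An *error curve* is a continuous, convex, strictly decreasing function $b$ from $[0,1]$ onto $[0,1]$. The $p$-values follow $b$ if, for all $u$,
$$P\{P_i\le u\}\le u\quad(i\in J_0),\qquad P\{P_i>u\}\le b(u)\quad(i\in J_1).\tag{2.1}$$
A pair $(\alpha,\beta)\in(0,1)^2$ is *attainable* for $n$ tests under a dependence condition if some procedure has $\mathrm{FDR}\le\alpha$ and $\mathrm{FNR}\le\beta$ for every $J_0$ and every joint distribution satisfying (2.1) and that condition.

We consider independence, arbitrary dependence and positive dependence. The last means that $E\{\psi(P_1,\ldots,P_n)\mid P_i=u\}$ is nondecreasing in $u$ for each $i$ and each bounded, coordinatewise nondecreasing $\psi$. This is the type of condition used in Section 6 of [19]. It includes independence and one-sided normal tests with nonnegative correlations.

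Write $\omega(u)=u/(1-u)$. Besides $M$ and $\Lambda$, we use
$$\Omega=\sup_{0<u<1}\omega(u)\,\omega(b(u)).$$
The area $\Lambda$ is the probability that a $p$-value with survival function $b$ exceeds an independent uniform one. It equals one minus the area under the ROC curve.

LEMMA 1. *For every error curve, $M\le\Omega\le4M$ and $2M\le\Lambda\le M\{1+\log(1/M)\}$.*

EXAMPLE 1 (Monotone likelihood ratio families). Suppose that $X_i$ has a density $f_{\theta_i}$ from a family with monotone likelihood ratio and common support. Let $\theta_i\le\theta'$ for $i\in J_0$ and $\theta_i\ge\theta''>\theta'$ for $i\in J_1$. The one-sided $p$-values satisfy (2.1), where $b(u)$ is the Type II error at $\theta''$. Our lower bounds use only distributions with equality in (2.1), so they apply to these families as well.

EXAMPLE 2 (Normal means). Let $X_i\sim N(\theta_i,1)$, $\theta'=0$ and $\theta''=\delta$. With $\bar\Phi=1-\Phi$,
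$$M=\bar\Phi(\delta/2)^2,\qquad \Omega=\omega(\bar\Phi(\delta/2))^2,\qquad \Lambda=\bar\Phi(\delta/\sqrt2).\tag{2.2}$$
The first formula follows from log-concavity of $\bar\Phi$, the second from (7.5) below, and the third from the interpretation of $\Lambda$.

DEFINITION 2. Fix $0\le u_1\le\cdots\le u_n\le1$ and $m\in\{1,\ldots,n\}$. Let $C(k)=\#\{i:P_i\le u_k\}$, and call $k$ *passed* if $C(k)\ge k$. If $m$ is passed, let $R$ be the largest $k$ such that $m,\ldots,k$ are all passed. Otherwise let $R$ be the largest passed $k<m$, or $0$ if there is none. The *step-up-down procedure of order $m$* rejects $H_i$ when $R\ge1$ and $P_i\le u_R$. It is *central* if $n/2\le m\le n/2+1$.

Since $R+1$ is not passed when $R<n$, exactly $R$ hypotheses are rejected. Also, $R$ is nonincreasing in each $P_i$. The following symmetry turns bounds on the FDR into bounds on the FNR.

LEMMA 2. *Replace each $P_i$ by $b(P_i)$, interchange $J_0$ with $J_1$, and interchange rejection with acceptance. Then $Q$ and $N$ are interchanged, and (2.1) holds for the error curve $b^{-1}$, which has the same $M$, $\Omega$ and $\Lambda$. Independence, positive dependence and equality in (2.1) are preserved. A central procedure with critical values $u_k$ becomes, almost surely, a central procedure with critical values $b(u_{n+1-k})$.*

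Throughout, we write $\rho_k=k/(n+1-k)$, so that $\rho_{n+1-k}=1/\rho_k$.

**3. Results under independence and positive dependence.** We begin with two bounds on the FDR. They use only the first condition in (2.1).

LEMMA 3. *Under independence, a central procedure with $\omega(u_k)\le a\rho_k$ for all $k$ has $\mathrm{FDR}\le a(1+2a)$.*

LEMMA 4. *If a central procedure has $u_k\le a\rho_k$ whenever $\rho_k\ge1$, then under arbitrary dependence*
$$\mathrm{FDR}\le4a+E\left[\frac{V}{(n+1)\rho_R}\,I\{1\le R<m\}\right].\tag{3.1}$$
*If $u_k\le a\rho_k$ for all $k$, then $\mathrm{FDR}\le5a$ under positive dependence.*

Now take a central procedure with
$$u_k=\frac{ka}{n+1-k(1-a)},\qquad\text{that is,}\qquad\omega(u_k)=a\rho_k.\tag{3.2}$$
The transformed critical values of Lemma 2 satisfy
$$\omega(b(u_{n+1-k}))\le\frac{\Omega}{a\rho_{n+1-k}}=\frac{\Omega}{a}\,\rho_k.$$
So Lemmas 3 and 4 apply to the FNR too, with $\Omega/a$ in place of $a$. This proves our first main result.

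THEOREM 1. *Let $a>0$ and $c=\Omega/a$. For every $n$ and every configuration, a central procedure with critical values (3.2) satisfies*
$$\mathrm{FDR}\le a(1+2a),\qquad\mathrm{FNR}\le c(1+2c)$$
*under independence, and $\mathrm{FDR}\le5a$, $\mathrm{FNR}\le5c$ under positive dependence. In particular, $(\alpha,\beta)$ is attainable for every $n$ under independence if*
$$\Omega\le\frac{\alpha\beta}{(1+2\alpha)(1+2\beta)},\tag{3.3}$$
*and under positive dependence if $\Omega\le\alpha\beta/25$.*

For (3.3), take $a=\alpha/(1+2\alpha)$. The procedure does not involve $b$, so its FNR bound holds for all error curves simultaneously.

For the converse, consider the mixture model in which each null hypothesis is false with probability $\pi\in(0,1)$, the pairs (hypothesis, $p$-value) are independent, and equality holds in (2.1). For $0<u<1$, put $F(u)=(1-\pi)u+\pi\{1-b(u)\}$ and
$$x(u)=\frac{(1-\pi)u}{F(u)},\qquad y(u)=\frac{\pi b(u)}{1-F(u)}.$$
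Define $(x,y)$ to be $(0,\pi)$ at $u=0$ and $(1-\pi,0)$ at $u=1$.

LEMMA 5. *In this model, for any $w_1,w_2>0$ and any sequence of procedures,*
$$\liminf_{n\to\infty}E(w_1Q+w_2N)\ge\inf_{0\le u\le1}\{w_1x(u)+w_2y(u)\}.$$

THEOREM 2. *If $\alpha,\beta<1/2$ and $(\alpha,\beta)$ is attainable under independence for infinitely many $n$, then*
$$M\le\frac{\alpha\beta}{(1-2\alpha)(1-2\beta)}.\tag{3.4}$$

Since $M\le\Omega\le4M$, conditions (3.3) and (3.4) agree up to a factor $4\{1+O(\alpha+\beta)\}$. For normal means they agree up to a factor $1+O(\alpha+\beta)$, by (2.2). Thus one procedure has nearly the smallest possible worst-case FNR among FDR-controlling procedures, whatever the alternative. Positive dependence changes only the constant.

**4. Results under arbitrary dependence.** We now let the critical values below the center be determined by the Type II error, and those above it by the Type I error. With $a=\alpha/6$ and $c=\beta/6$, put
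$$u_k=\begin{cases}b^{-1}(\min\{1,c/\rho_k\}),&\rho_k<1,\\[2pt] \min\{1,a\rho_k\},&\rho_k\ge1.\end{cases}\tag{4.1}$$

THEOREM 3. *Suppose that $\Lambda\le\alpha\beta/18$. Then the values (4.1) are nondecreasing, and a central procedure based on them has $\mathrm{FDR}\le\alpha$ and $\mathrm{FNR}\le\beta$ for every $n$, every configuration and every dependence structure.*

The next theorem shows that the area cannot be replaced by any quantity of smaller order.

THEOREM 4. *If $\alpha,\beta<1/2$ and $(\alpha,\beta)$ is attainable for $n$ tests under arbitrary dependence, then*
$$\Lambda\le\frac{\alpha(2\beta+1/n)}{1-2\alpha}+\frac{\beta(2\alpha+1/n)}{1-2\beta}+2\alpha\beta.\tag{4.2}$$
*In particular, if $\alpha,\beta\le1/4$ and the pair is attainable for infinitely many $n$, then $\Lambda\le10\alpha\beta$.*

The cost of arbitrary dependence is therefore the ratio $\Lambda/M$, which does not involve $n$. For normal means it is of order $\sqrt{\log(1/M)}$. The general correction of Benjamini and Yekutieli [5], by comparison, costs a factor of order $\log n$.

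Unlike (3.2), the critical values (4.1) depend on $b$. This cannot be avoided.

THEOREM 5. *Let $\alpha\le1/5$ and $K\ge1$. Suppose that a sequence of procedures controls the FDR at $\alpha$ under arbitrary dependence. Then, for some error curve $b$, its worst-case FNR under arbitrary dependence has upper limit greater than $K\Lambda/\alpha$ as $n\to\infty$.*

**5. Results for normal means.** In this section attainability refers to the model of Example 2, in which each $\theta_i$ is either at most $0$ or at least $\delta$. Define $\delta^*$ by
$$\omega(\bar\Phi(\delta^*/2))^2=\omega(\alpha)\,\omega(\beta).\tag{5.1}$$

THEOREM 6. *Let the $X_i$ be independent.*

(i) *If $\alpha+\beta<1$ and $\delta>\delta^*$, then $(\alpha,\beta)$ is attainable for all sufficiently large $n$.*

(ii) *If $\alpha+\beta\le1/4$ and $\delta<\delta^*$, then $(\alpha,\beta)$ is attainable for at most finitely many $n$.*

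When $\alpha=\beta$, (5.1) gives $\delta^*=2\Phi^{-1}(1-\alpha)$. This is exactly the separation at which one test has both error probabilities equal to $\alpha$.

Sarkar [19] used $1-\mathrm{FDR}-\mathrm{FNR}$ as a measure of power, and its complement is the risk suggested in [10]. We can now find its maximin value.

COROLLARY 1. *For independent $X_i$ and $\delta\ge2.3$,*
$$\lim_{n\to\infty}\ \sup_{\text{procedures}}\ \inf_\theta\ (1-\mathrm{FDR}_\theta-\mathrm{FNR}_\theta)=2\Phi(\delta/2)-1.$$

Let $\delta_n$ be the infimum of the $\delta$ for which $(\alpha,\beta)$ is attainable for $n$ tests under a given dependence condition. The required number of observations per hypothesis is proportional to $\delta_n^2$. Substituting (2.2) into Theorems 1–4, and using $\bar\Phi(t)\asymp t^{-1}e^{-t^2/2}$ for $t\ge1$, gives the following.

COROLLARY 2. *Let $\alpha,\beta\le1/4$ and $L=\log\{1/(\alpha\beta)\}\to\infty$. Then $\sup_n\delta_n^2$ and $\liminf_n\delta_n^2$ both equal*
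$$4L-4\log L+O(1)$$
*under independence or positive dependence. They both equal*
$$4L-2\log L+O(1)$$
*when the $X_i$ have normal marginals and an arbitrary joint distribution.*

So even arbitrary dependence leaves the required sample size unchanged to first order.

**6. A numerical comparison.** Table 2 gives separations for normal means at $\alpha=\beta=0.05$. They are calculated from the formulas above, with no simulation. For a single-step procedure under independence, the configurations $J_1=\varnothing$ and $J_0=\varnothing$ show that
$$\delta\ge\Phi^{-1}((1-\alpha)^{1/n})+\Phi^{-1}((1-\beta)^{1/n})$$
is necessary. Theorems 1 and 3 of [19] show that it is also sufficient.

TABLE 2
*Separation $\delta$ for $\mathrm{FDR}\le0.05$ and $\mathrm{FNR}\le0.05$, and sample size relative to one test*

| Procedure | Dependence | $n$ | $\delta$ | Relative size |
|---|---|---|---|---|
| One test | | $1$ | 3.29 | 1.0 |
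| Single-step | Independent | $10^2$ | 6.57 | 4.0 |
| Single-step | Independent | $10^4$ | 8.82 | 7.2 |
| Single-step | Independent | $10^6$ | 10.64 | 10.5 |
| Best possible (Theorem 6) | Independent | $\to\infty$ | 3.29 | 1.0 |
| Theorem 1 | Independent | Any | 3.43 | 1.1 |
| Theorem 1 | Positive | Any | 4.67 | 2.0 |
| Theorem 3 | Arbitrary | Any | 5.15 | 2.4 |

The last three rows are sufficient values, with $\delta$ rounded up. Already at $n=100$, the requirement under arbitrary dependence is smaller than that of the best single-step procedure under independence.

**7. Proofs.**

PROOF OF LEMMA 1. Let $u_0$ maximize $ub(u)$, and put $v_0=b(u_0)$. A supporting line of $b$ at $u_0$ lies below the hyperbola $M/u$ and touches it at $u_0$. It is therefore the tangent to the hyperbola, and
$$u/u_0+b(u)/v_0\ge2,\qquad0\le u\le1.\tag{7.1}$$
Taking $u=1$ shows that $2u_0\le1$. So the region under $b$ contains a triangle of area $2u_0v_0=2M$. The upper bound on $\Lambda$ follows from $b(u)\le\min\{1,M/u\}$.

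Clearly $M\le\Omega$. Write $v=b(u)$. If $u,v\le1/2$, then $\omega(u)\omega(v)\le4uv\le4M$. Suppose that $v>1/2$. By convexity, $u/\{1-b(u)\}$ is nondecreasing and $v\le1-u$. Hence
$$\omega(u)\omega(v)\le\frac{u}{1-v}\le2b^{-1}(1/2)\le4M.$$
The case $u>1/2$ follows on replacing $b$ by $b^{-1}$. □

PROOF OF LEMMA 2. The statements about distributions hold because $b$ is a decreasing homeomorphism. The three indices are unchanged by reflecting the graph of $b$ in the diagonal. Almost surely no $P_i$ equals a critical value, and then
$$\#\{i:b(P_i)\le b(u_{n+1-k})\}=n-C(n+1-k).$$
Thus $k$ is passed in the transformed problem exactly when $n+1-k$ is not passed in the original one. By Definition 2, the transformed procedure of order $n+1-m$ selects exactly the $n-R$ accepted hypotheses. This order is central whenever $m$ is. □

PROOF OF LEMMA 3. Let $C_i(k)=\#\{l\ne i:P_l\le u_k\}$, and define
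$$r_i=\begin{cases}\min\{k>m:C_i(k)\le k-1\},&\text{if }C_i(m)\ge m,\\ \max\{k\le m:C_i(k)\ge k-1\},&\text{otherwise.}\end{cases}$$
This is a function of the $p$-values other than $P_i$. In both cases, monotonicity of $C_i$ gives $C_i(r_i)=r_i-1$.

If $P_i\le u_{r_i}$, then $r_i$ is passed, and in the first case so are $m,\ldots,r_i-1$. Hence $R\ge r_i$ and $H_i$ is rejected. If $P_i>u_{r_i}$, then $r_i$ is not passed. In the first case $R=r_i-1$. In the second case none of $r_i,\ldots,m$ is passed, so $R<r_i$. Either way $H_i$ is accepted.

The assumption on the critical values says that $u_k/k\le a(1-u_k)/(n+1-k)$. Conditioning on the other $p$-values twice, we get
$$\mathrm{FDR}\le\sum_{i\in J_0}E\left[\frac{u_{r_i}}{r_i}\right]\le a\sum_{i\in J_0}E\left[\frac{1-u_{r_i}}{n+1-r_i}\right]\le aE\left[\sum_{i\in J_0}\frac{I\{P_i>u_{r_i}\}}{n+1-r_i}\right].\tag{7.2}$$

We bound the last sum. If $R\ge m$, each accepted $i$ has $C_i(m)\ge m$ and $r_i=R+1$, so the sum is at most one.

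If $R<m$, the second case of the definition applies to every $i$. The indices with $P_i>u_m$ have $C_i(k)=C(k)$ for $k\le m$. They therefore share one value $r_i=r$, with $C(r)=r-1$. There are at most $n-C(r)=n+1-r$ of them, so together they contribute at most one. An accepted index with $P_i\le u_m$ has $r_i\le m-1$ and contributes at most $1/(n+2-m)$.

Since $u_m\le a\rho_m$, (7.2) now gives
$$\mathrm{FDR}\le a\left\{1+\frac{a\,nm}{(n+1-m)(n+2-m)}\right\}\le a(1+2a).$$
The last inequality uses $m\le n/2+1$. □

PROOF OF LEMMA 4. We may assume that $n_0\ge1$. Put
$$j=n+1-\lceil n_0/2\rceil,\qquad Z=\#\{i\in J_0:P_i\le u_j\}.$$
Then $j\ge\lfloor n/2\rfloor+1\ge m$ and $\rho_j\ge1$. Consequently $E(Z)\le n_0a\rho_j\le2aj$. There are three cases.

- If $R\ge j$, then $j$ is passed, so $Z\ge j-n_1\ge n_0/2$. Hence $Q\le n_0/j\le2Z/j$.
- If $m\le R<j$, then $V\le Z$ and $R\ge n/2\ge j/2$. Hence $Q\le2Z/j$.
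- If $1\le R<m$, then $V\le Z$. The identity $1/R=(1+1/\rho_R)/(n+1)$ gives $Q\le2Z/j+V/\{(n+1)\rho_R\}$.

Taking expectations proves (3.1).

If $u_k\le a\rho_k$ for all $k$, the last term of (3.1) is at most
$$\frac{a}{n+1}\sum_{i\in J_0}\sum_{k<m}P\{R=k\mid P_i\le u_k\},$$
where terms with a null conditioning event are omitted. The event $\{R\le k-1\}$ is increasing in the $p$-values. Positive dependence therefore implies
$$P\{R=k\mid P_i\le u_k\}\le P\{R\le k\mid P_i\le u_k\}-P\{R\le k-1\mid P_i\le u_{k-1}\},$$
with the subtracted term dropped for the first $k$ retained. The inner sum telescopes to at most one. □

PROOF OF LEMMA 5. Let $f=-b'$, which is a nonincreasing density. The posterior probability that $H_i$ is true is
$$\ell_i=\frac{1-\pi}{1-\pi+\pi f(P_i)},$$
and it is nondecreasing in $P_i$. Given the data and any randomization, the expectation of $Q$ is the average of $\ell_i$ over the rejected set. That of $N$ is the average of $1-\ell_i$ over the accepted set. Among sets of size $k$, both averages are minimized by rejecting the $k$ smallest $p$-values.

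Almost surely, and uniformly in $u$,
$$\frac1n\sum_iI\{P_i\le u\}\to F(u),\qquad\frac1n\sum_i\ell_iI\{P_i\le u\}\to(1-\pi)u,$$
$$\frac1n\sum_i(1-\ell_i)I\{P_i>u\}\to\pi b(u).$$
The convergence is uniform because these are monotone functions with continuous limits.

Fix $\varepsilon>0$. Uniformly in $\varepsilon n\le k\le(1-\varepsilon)n$, the two minimal averages differ by $o(1)$ from $x(u)$ and $y(u)$ evaluated at the $k$th smallest $p$-value. For $k<\varepsilon n$, the second average is at least $\pi-\varepsilon-o(1)$. For $k>(1-\varepsilon)n$, the first is at least $1-\pi-\varepsilon-o(1)$. So the conditional expectation of $w_1Q+w_2N$ is at least the stated infimum minus $(w_1+w_2)\varepsilon+o(1)$. Apply Fatou's lemma and let $\varepsilon\to0$. □

PROOF OF THEOREM 2. With $u_0$ and $v_0$ as in (7.1), put
$$s_0=\frac{\alpha}{1-2\alpha},\qquad t_0=\frac{M}{s_0},\qquad\beta_0=\frac{t_0}{1+2t_0}.$$
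Choose $\pi$ so that $(1-\pi)u_0/\pi=s_0$. Then $\pi v_0/(1-\pi)=t_0$.

For $u\in[0,1]$, let $s=(1-\pi)u/\pi$ and $t=\pi b(u)/(1-\pi)$. By (7.1), $s/s_0+t/t_0\ge2$. Also,
$$x(u)\ge\frac{s}{1+s}\ge\alpha\min\{s/s_0,2\},\qquad y(u)\ge\frac{t}{1+t}\ge\beta_0\min\{t/t_0,2\}.$$
Hence $x(u)/\alpha+y(u)/\beta_0\ge2$ for all $u$.

A procedure attaining $(\alpha,\beta)$ has $E(Q)\le\alpha$ and $E(N)\le\beta$ in the mixture model. Lemma 5 gives $1+\beta/\beta_0\ge2$. Thus $\beta\ge\beta_0$, which is (3.4). □

PROOF OF THEOREM 3. By Lemma 1, $M\le\Lambda/2\le ac$. Hence $b(a)\le c$, or equivalently $b^{-1}(c)\le a$. This makes the sequence (4.1) nondecreasing. The sequence has two further properties:

(a) If $\rho_k\ge1$, then $u_k\le a\rho_k$.

(b) If $\rho_k<1$ and $0<p\le u_k$, then $b(p)\ge c/\rho_k$.

When $1\le R<m$ we have $\rho_R<1$. By (b), almost surely on this event,
$$\frac{V}{\rho_R}\le\frac1c\sum_{i\in J_0}b(P_i).$$
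Since $E\{b(P_i)\}\le\Lambda$ for $i\in J_0$, property (a) and (3.1) give
$$\mathrm{FDR}\le4a+\Lambda/c\le6a=\alpha.$$

The transformed critical values $b(u_{n+1-k})$ equal $\min\{1,c\rho_k\}$ when $\rho_k>1$. They equal $b(a)\le c$ when $\rho_k=1$, and $b(\min\{1,a/\rho_k\})$ when $\rho_k<1$. So they satisfy (a) and (b) with $(c,a,b^{-1})$ in place of $(a,c,b)$. Lemma 2 gives $\mathrm{FNR}\le6c=\beta$. □

PROOF OF THEOREM 4. Fix a procedure attaining $(\alpha,\beta)$. Let $f$ be the negative of the right derivative of $b$. We first record two facts.

Let $B\subset(0,1)$ have $v=\int_Bf>0$, and let $k$ be an integer with $2\beta n/v\le k\le n$. Define a distribution $G(B,k)$ as follows. Choose $k$ indices uniformly at random and give them a common $p$-value $\xi$, drawn from $f$ conditioned on $B$. Give all the other indices a common, independent, uniform $p$-value $\eta$.

The first fact is that
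$$P\{R>0\}\ge1/2\qquad\text{under }G(B,k).\tag{7.3}$$
To see this, fix the $k$ indices, take them as $J_1$, and draw $\xi$ from $f$ without conditioning. Then (2.1) holds with equality, and $N=k/n$ whenever $R=0$. Hence
$$\beta\ge(k/n)\,v\,P\{R=0\mid\xi\in B\}\ge2\beta\,P\{R=0\mid\xi\in B\}.$$
Averaging over the choice of indices gives (7.3).

Under $G(B,k)$, all the $P_i$ have the same marginal density, which is at most $1+(k/n)f(u)I\{u\in B\}/v$. Consider a mixture of such distributions with total mass $w\le1$. The second fact is that
$$\text{if the marginal density of the mixture is at most one, then }w/2\le\alpha.\tag{7.4}$$
Indeed, add a component of mass $1-w$ in which all $p$-values are equal and have the missing marginal density. The result is a probability distribution with uniform marginals. With $J_1=\varnothing$, its FDR is $P\{R>0\}$, which is at least $w/2$ by (7.3).

Now let $u_*=b^{-1}(2\beta)$ and $g=1/f$. The function $g$ is nondecreasing, right-continuous and finite on $[0,u_*]$. Let $dg$ be the measure on this interval that gives mass $g(u)$ to $[0,u]$. Define
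$$W=\int_{[0,u_*]}b(s)^2\,dg(s),\qquad\gamma=2\beta+1/n.$$
For $0\le s\le u_*$, put $k(s)=\lceil2\beta n/b(s)\rceil$. Then $k(s)\le n$ and $k(s)/n\le\gamma/b(s)$.

Mix the distributions $G((s,1),k(s))$ with respect to the measure $b(s)^2\,dg(s)/(W+\gamma)$. The total mass is $W/(W+\gamma)$. The marginal density at $u$ is at most
$$\frac{W+\gamma f(u)g(u)}{W+\gamma}=1.$$
By (7.4), $W\le2\alpha\gamma/(1-2\alpha)$. On the other hand, $b(s)^2\ge\int_s^{u_*}2b(u)f(u)\,du$, so Fubini's theorem gives
$$W\ge\int_0^{u_*}2b(u)f(u)g(u)\,du=2\int_0^{u_*}b(u)\,du.$$

Thus the part of the region $\{(u,v):0<v<b(u)\}$ with $u\le u_*$ has area at most the first term of (4.2). By Lemma 2, the part with $v\le b(2\alpha)$ has area at most the second term. What remains, if anything, lies below the chord from $(u_*,2\beta)$ to $(2\alpha,b(2\alpha))$. It is contained in a right triangle with legs at most $2\alpha$ and $2\beta$, so its area is at most $2\alpha\beta$. □

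PROOF OF THEOREM 5. Suppose that the upper limit is at most $K\Lambda/\alpha$ for every error curve. For $s=2^{-l}\le\alpha/(20K)$, consider the error curve with density
$$f_s(u)=s+\frac{1-s}{s}\,I\{u<s\}.$$
Its area is the mean of $f_s$, which is at most $s$. So for large $n$ the FNR is at most $2Ks/\alpha$.

The set $B_s=(s/2,s)$ has $f_s$-probability at least $1/4$, and $f_s$ is constant on it. Hence (7.3) holds for $G(B_s,k_s)$ with $k_s=\lceil16Ksn/\alpha\rceil$. For large $n$ we have $k_s/n\le20Ks/\alpha\le1$. The marginal density of $G(B_s,k_s)$ is then at most $1+(40K/\alpha)I\{u\in B_s\}$.

Let $w_0=\alpha/(80K)$. Take $\lfloor1/(2w_0)\rfloor$ different values of $s$, and give each corresponding distribution mass $w_0$. The sets $B_s$ are disjoint, so for large $n$ the marginal density of the mixture is at most $1/2+1/2$. The argument for (7.4) gives $\alpha\ge1/4-w_0/2>1/5$, a contradiction. □

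PROOF OF THEOREM 6. Write $z=\delta/2$ and $\omega_0=\omega(\bar\Phi(z))$. Let $\lambda=\phi/\bar\Phi$, where $\phi$ is the standard normal density. Sampford [16] proved that $0<\lambda'<1$ and $\lambda''>0$. Define
$$h(t)=\log\frac{\omega_0\bar\Phi(t-z)}{\bar\Phi(t+z)}.$$
Then $h(0)=0$, $h'(t)=\lambda(t+z)-\lambda(t-z)>0$ and $0<h''<1$. At $u=\bar\Phi(z+t)$, the functions $x$ and $y$ of Section 3 satisfy
$$\omega(x)=\frac{1-\pi}{\pi}\,\omega_0e^{-h(t)},\qquad\omega(y)=\frac{\pi}{1-\pi}\,\omega_0e^{-h(-t)}.$$
By convexity of $h$,
$$\omega(x)\omega(y)=\omega(u)\omega(b(u))=\omega_0^2e^{-h(t)-h(-t)}\le\omega_0^2,\tag{7.5}$$
with equality at $t=0$.

*Part* (i). Choose $\alpha'<\alpha''<\alpha$ and $\beta'<\beta$ with $\omega_0^2\le\omega(\alpha')\omega(\beta')$. For $\pi\in[\beta',1-\alpha'']$, the value $x$ decreases in $t$ from $1-\pi>\alpha'$ to $0$. So $x=\alpha'$ at a unique $t(\pi)$, which is continuous in $\pi$ and hence bounded. By (7.5), $y\le\beta'$ there.

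Next we estimate $n_1/n$. The functions $\theta\mapsto E_\theta\psi(X)$, with $\psi$ continuous and compactly supported, are dense in $C_0(\mathbb R)$. Indeed, a finite signed measure annihilating them has zero convolution with $\phi$, and so is zero. Let $\sigma$ be a continuous function equal to $0$ on $(-\infty,0]$ and to $1$ on $[\delta,\infty)$. Then $\sigma-\Phi\in C_0(\mathbb R)$, and $\Phi(\theta)=P_\theta\{X>0\}$. So for each $\varepsilon>0$ there is a bounded $\psi$ with
$$\sup_\theta|E_\theta\psi(X)-\sigma(\theta)|\le\varepsilon.$$
Let $\hat\pi$ be $n^{-1}\sum_i\psi(X_i)$, rounded to the nearest multiple of $\varepsilon$. By Chebyshev's inequality, $|\hat\pi-n_1/n|\le3\varepsilon$ with probability tending to one, uniformly in $\theta$.

The procedure accepts everything if $\hat\pi<\beta'$ and rejects everything if $\hat\pi>1-\alpha''$. Otherwise it rejects $H_i$ when $X_i\ge z+t(\hat\pi)$. On the event just described, the first case gives $Q=0$ and $N\le\beta'+3\varepsilon$. The second gives $N=0$ and $Q\le\alpha''+3\varepsilon$.

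In the third case only finitely many thresholds can occur. Uniformly in $\theta$, with probability tending to one, each of them satisfies
$$V\le n_0u+\varepsilon n,\qquad U\ge n_0(1-u)-\varepsilon n,$$
$$T\le n_1b(u)+\varepsilon n,\qquad S\ge n_1\{1-b(u)\}-\varepsilon n,$$
where $u$ is the level of the threshold. Since $t(\cdot)$ is bounded, it follows that $Q\le\alpha'+O(\varepsilon)$ and $N\le\beta'+O(\varepsilon)$, with constants independent of $\varepsilon$ and $\theta$. Taking $\varepsilon$ small proves (i).

*Part* (ii). We first prove the following claim. Suppose that $\delta\ge2.3$, $\alpha'+\beta'\le0.3$ and $\omega(\alpha')\omega(\beta')=\omega_0^2$. Choose $\pi$ so that $(1-\pi)\omega_0/\pi=\omega(\alpha')$. Then
$$\frac{x(u)-\alpha'}{\alpha'(1-\alpha')}+\frac{y(u)-\beta'}{\beta'(1-\beta')}\ge0,\qquad0\le u\le1.\tag{7.6}$$

By continuity, and by symmetry in $\alpha'$ and $\beta'$, it is enough to treat $u=\bar\Phi(z+t)$ with $t>0$. Put $h_+=h(t)$ and $h_-=-h(-t)$, so that $0<h_-\le h_+$. We have $\omega(x)=\omega(\alpha')e^{-h_+}$ and $\omega(y)=\omega(\beta')e^{h_-}$. The left-hand side of (7.6) therefore equals
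$$\frac{1}{(e^{h_-}-1)^{-1}+\beta'}-\frac{1}{(e^{h_+}-1)^{-1}+1-\alpha'}.$$
So it suffices to show that
$$D=(e^{h_-}-1)^{-1}-(e^{h_+}-1)^{-1}\le0.7.$$

Let $s=h'(0)=\lambda(z)-\lambda(-z)$. This increases with $z$ and exceeds $1.4$ at $z=1.15$. Since $h''<1$, we have $h_+\le st+t^2/2$ and $h_-\ge st-t^2/2$. The function $(e^r-1)^{-1}-r^{-1}$ is increasing on $r>0$, because its derivative is $r^{-2}-\{2\sinh(r/2)\}^{-2}$. For $t\le s$, it follows that
$$D\le\frac1{h_-}-\frac1{h_+}\le\frac{1}{s^2-t^2/4}\le\frac{4}{3s^2}<0.7.$$
For $t>s$, monotonicity of $h$ gives $h_-\ge s^2/2$. Hence $D\le(e^{0.98}-1)^{-1}<0.7$. This proves (7.6).

Now let $\alpha+\beta\le1/4$. Concavity of $\log\omega$ on $(0,1/2]$ gives $\bar\Phi(\delta^*/2)\le1/8$, so $\delta^*>2.3$. Attainability is monotone in $\delta$, so we may take $\delta<\delta^*$ as close to $\delta^*$ as we wish. There are then $\alpha'>\alpha$ and $\beta'>\beta$ satisfying the hypotheses of the claim. By (7.6) and Lemma 5, every sequence of procedures satisfies, in the corresponding mixture model,
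$$\liminf_{n\to\infty}\left\{\frac{E(Q)-\alpha'}{\alpha'(1-\alpha')}+\frac{E(N)-\beta'}{\beta'(1-\beta')}\right\}\ge0.$$
This rules out $E(Q)\le\alpha$ and $E(N)\le\beta$ for infinitely many $n$. □

PROOF OF COROLLARY 1. Take $\alpha'=\beta'=\bar\Phi(\delta/2)<0.15$ in (7.6). Lemma 5 shows that the lower limit of the minimax value of $\mathrm{FDR}+\mathrm{FNR}$ is at least $2\bar\Phi(\delta/2)$. For the reverse inequality, apply Theorem 6(i) with $\alpha=\beta$ decreasing to $\bar\Phi(\delta/2)$. □

**8. Concluding remarks.** The question raised in [19] has an affirmative answer. Both rates can be controlled with a number of observations per hypothesis that depends on neither $n$ nor $n_0$, under any dependence. What is required is that an individual test separate the null from the alternative well enough, as measured by $M$ or $\Lambda$. Since $\Omega=1$ when $b(u)=1-u$ and $M=1/4$, Theorem 2 also shows that some separation is indispensable at conventional levels.

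The FNR is a proportion of the accepted hypotheses. When $n_1\le\beta n$, accepting everything already keeps it below $\beta$. Our results therefore do not promise detection of very sparse signals, for which the theory in [1, 2, 15] is the relevant one.

The constants 25, 18 and 10 under dependence are not claimed to be sharp, and the exact threshold in Theorem 6 is established only for independent normal statistics. For jointly normal statistics with an unknown correlation matrix, the required $\delta^2$ lies between the two expressions in Corollary 2. We have not determined its second-order term.

## REFERENCES

[1] Abraham, K., Castillo, I. and Roquain, E. (2024). Sharp multiple testing boundary for sparse sequences. *Ann. Statist.* **52** 1564–1591.

[2] Arias-Castro, E. and Chen, S. (2017). Distribution-free multiple testing. *Electron. J. Stat.* **11** 1983–2001.

[3] Bartroff, J. and Song, J. (2020). Sequential tests of multiple hypotheses controlling false discovery and nondiscovery rates. *Sequential Anal.* **39** 65–91.

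[4] Benjamini, Y. and Hochberg, Y. (1995). Controlling the false discovery rate: A practical and powerful approach to multiple testing. *J. Roy. Statist. Soc. Ser. B* **57** 289–300.

[5] Benjamini, Y. and Yekutieli, D. (2001). The control of the false discovery rate in multiple testing under dependency. *Ann. Statist.* **29** 1165–1188.

[6] Blanchard, G. and Roquain, E. (2008). Two simple sufficient conditions for FDR control. *Electron. J. Stat.* **2** 963–992.

[7] Dobriban, E. (2026). The Benjamini–Hochberg procedure can fail to control the FDR for correlated two-sided Gaussian tests. arXiv:2607.12208.

[8] Finner, H., Dickhaus, T. and Roters, M. (2009). On the false discovery rate and an asymptotically optimal rejection curve. *Ann. Statist.* **37** 596–618.

[9] Gavrilov, Y., Benjamini, Y. and Sarkar, S. K. (2009). An adaptive step-down procedure with proven FDR control under independence. *Ann. Statist.* **37** 619–629.

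[10] Genovese, C. and Wasserman, L. (2002). Operating characteristics and extensions of the false discovery rate procedure. *J. R. Stat. Soc. Ser. B* **64** 499–517.

[11] Guo, W. and Rao, M. B. (2008). On control of the false discovery rate under no assumption of dependency. *J. Statist. Plann. Inference* **138** 3176–3188.

[12] He, X. and Bartroff, J. (2021). Asymptotically optimal sequential FDR and pFDR control with (or without) prior information on the number of signals. *J. Statist. Plann. Inference* **210** 87–99.

[13] Lei, L. (2026). How much can Gaussian dependence inflate the Benjamini–Hochberg procedure's FDR? arXiv:2607.14812.

[14] Nie, Y. and Wu, Y. (2023). Large-scale multiple testing: Fundamental limits of false discovery rate control and compound oracle. arXiv:2302.06809.

[15] Rabinovich, M., Ramdas, A., Jordan, M. I. and Wainwright, M. J. (2020). Optimal rates and trade-offs in multiple testing. *Statist. Sinica* **30** 741–762.

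[16] Sampford, M. R. (1953). Some inequalities on Mill's ratio and related functions. *Ann. Math. Statist.* **24** 130–132.

[17] Sarkar, S. K. (2002). Some results on false discovery rate in stepwise multiple testing procedures. *Ann. Statist.* **30** 239–257.

[18] Sarkar, S. K. (2004). FDR-controlling stepwise procedures and their false negatives rates. *J. Statist. Plann. Inference* **125** 119–137.

[19] Sarkar, S. K. (2006). False discovery and false nondiscovery rates in single-step multiple testing procedures. *Ann. Statist.* **34** 394–415.

[20] Storey, J. D., Taylor, J. E. and Siegmund, D. (2004). Strong control, conservative point estimation and simultaneous conservative consistency of false discovery rates: A unified approach. *J. R. Stat. Soc. Ser. B* **66** 187–205.

[21] Sun, W. and Cai, T. T. (2007). Oracle and adaptive compound decision rules for false discovery rate control. *J. Amer. Statist. Assoc.* **102** 901–912.

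[22] Tamhane, A. C., Liu, W. and Dunnett, C. W. (1998). A generalized step-up-down multiple test procedure. *Canad. J. Statist.* **26** 353–363.

[23] Wang, R. and Ramdas, A. (2022). False discovery rate control with e-values. *J. R. Stat. Soc. Ser. B* **84** 822–852.
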